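\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}

\title{All Meromorphic Solutions to Three Conformable Time Fractional Equations in the Benjamin--Bona--Mahony Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine all solutions of the conformable time fractional Benjamin--Bona--Mahony (BBM), symmetric BBM and equal width (EW) equations that are meromorphic on $\CC^2$ as functions of $x$ and $t^\alpha/\alpha$. The classical equations, with $\alpha=1$, are included. No wave transformation, ansatz or growth condition is assumed. For the BBM and EW equations, the nonconstant solutions are the Weierstrass travelling waves and one rational family. For the symmetric BBM equation, they are the Weierstrass and Painlev\'e~I travelling waves and four elementary families. In particular, none of the three equations has a meromorphic multi-soliton, localized breather or rogue wave. The proof combines an analysis of the intersections of polar curves with a growth theorem in the space variable.
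\end{abstract}

\section{Introduction}

Exact solutions of nonlinear wave equations are usually found by prescribing their form, which leaves open whether another form would give more. Most forms in use, such as rational functions of polynomials, exponentials, elliptic functions and theta functions of linear phases, are meromorphic in the independent variables. This paper finds all meromorphic solutions of three equations in the BBM family.

The BBM equation is a model for long waves of small amplitude \cite{bbm}. Its general travelling wave is given by the Weierstrass function; see Est\'evez, Kuru, Negro and Nieto \cite{estevez}. Less is known about exact solutions that are not travelling waves. Bryan and Stuart \cite{bryan} ruled out an analytic two-soliton solution. Martel, Merle and Mizumachi \cite{mmm} proved by real variable methods that the collision of a solitary wave with a sufficiently small one is inelastic.

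The symmetric BBM equation, also called the symmetric regularized long wave equation, is due to Seyler and Fenstermacher \cite{seyler}. Clarkson \cite{clarkson} studied its similarity reductions and carried out its Painlev\'e analysis. Choudhury \cite{choudhury} used invariant Painlev\'e analysis to construct travelling waves of this equation and of the BBM equation.

The EW equation appears in the work of Morrison, Meiss and Cary \cite{morrison}. It is carried to the BBM equation by an affine change of the unknown.

Korkmaz \cite{korkmaz} treated the conformable versions of the three equations by the modified Kudryashov method and obtained travelling waves that are quadratic in $1/(1+de^{k\xi})$. Koyunlu \cite{koyunlu} later used hyperbolic ansatzes for them. Results of a different kind assert that a list of solutions is complete. Eremenko \cite{eremenko} found all meromorphic travelling waves of the Kuramoto--Sivashinsky equation by combining Laurent expansions with Nevanlinna theory, and the Ginzburg--Landau equations have been treated in the same spirit \cite{conte}. These theorems concern ordinary differential equations. In two variables, L\"u \cite{lu} described the meromorphic solutions of generalized inviscid Burgers equations and the entire solutions of some equations of higher order.

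Theorems \ref{th:bbm}, \ref{th:sbbm} and \ref{th:ew} below give complete lists for the three partial differential equations themselves. To our knowledge they are new even for $\alpha=1$. What is claimed as new is the completeness of the lists. The travelling waves are known, the other solutions are elementary and may be reached by reductions such as those of \cite{clarkson}, and the local expansions we start from are those of the Painlev\'e test \cite{wtc}. Eremenko's method needs an equation with only finitely many Laurent series, whereas here the series contain arbitrary functions. We use instead the fact that the moving poles cannot meet any other pole, even at complex times.

\section{Preliminaries and Essential Tools}

For $\alpha\in(0,1]$ and $t>0$, the conformable derivative \cite{khalil} of a differentiable function is $T_\alpha u=t^{1-\alpha}\partial_tu$. As is well known \cite{anderson},
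\begin{equation}
T_\alpha=\partial_s,\qquad s=\frac{t^\alpha}{\alpha}.
\end{equation}
As in \cite{korkmaz}, $u_t^\alpha$ means $T_\alpha u$ and $u_{tt}^{2\alpha}$ means $T_\alpha T_\alpha u$. A solution on an open subset of $\RR\times(0,\infty)$ is called \emph{meromorphic} if, as a function of $(x,s)$, it is the restriction of a meromorphic function on $\CC^2$. By the identity theorem, this function satisfies the equation on all of $\CC^2$, with $\partial_s$ in place of $T_\alpha$. Constants are complex unless stated otherwise.

We need two tools. The first is a growth theorem. It adapts the ideas behind Clunie's lemma \cite{clunie} and the lemma on the logarithmic derivative \cite{vitter} to a bounded range of times.

Let $D$ be an open disc in the $s$-plane, and let $\cP$ be the ring of polynomials in $x$ with coefficients holomorphic in $D$. A function is \emph{rational in $x$} if, for some $D$, it is a quotient of two elements of $\cP$. Let $H,A_1,\dots,A_l$ be holomorphic on $\CC\times D$, where $l\ge0$. Let $\cR$ be the ring generated over $\cP$ by these functions and all their derivatives, and let $\cK$ be its field of fractions. We write $\phi\prec\psi$ if
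\[
|\phi|\le C(s)\Lambda^n\psi\quad\text{a.e. on }\CC\times D,\qquad
\Lambda=2+|x|+\sum_{i}\frac{|\partial_xf_i|+|\partial_sf_i|}{|f_i|},
\]
for some $n\ge1$, some continuous function $C$ on $D$, and finitely many nonzero $f_i\in\cK$. A quotient $\partial_x^i\partial_s^jf/f$ is either zero or a product of first logarithmic derivatives. Hence
\begin{equation}\label{lin}
Lf\prec|f|
\end{equation}
for every $f\in\cK$ and every linear differential operator $L$ with coefficients in $\cP$.

\begin{theorem}\label{th:growth}
Suppose that $H_x\prec(1+|H|)^{1/2}$, and that $A_i\prec(1+|H|)^m$ for all $i$ and some $m\ge1$. Then $H,A_1,\dots,A_l\in\cP$, so every element of $\cK$ is rational in $x$.
\end{theorem}

\begin{proof}
We may take $D=\{|s|<3\}$ and use the same $\Lambda$ and $n$ in all the hypotheses. Passing to numerators and denominators, we may assume $f_i\in\cR$. Put
\[
Q(r,\rho)=\{|x|\le r,\ |s|\le\rho\},\qquad
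M(r,\rho)=3+\max_{Q(r,\rho)}\Big(|H|+\sum_i|A_i|^{1/(2m)}\Big).
\]
Let $r,\rho\ge1$ and $\eta>0$, with $\rho+3\eta\le2$. Write $Q_j=Q(r+j\eta,\rho+j\eta)$ and $M_*=M(r+3\eta,\rho+3\eta)$. The constants $C$ below are independent of $r,\rho,\eta$.

For a holomorphic function $g\not\equiv0$ of one variable and concentric discs of radii $\eta/2$ and $\eta$,
\[
\int_{B_{\eta/2}}|g'/g|\le C\eta^{-1}\int_{B_\eta}\big|\log|g|\big|.
\]
This is the interior $L^1$ gradient estimate for subharmonic functions. Indeed, for $\eta=1$, testing $\Delta\log|g|$ against a cutoff bounds the number of zeros in $B_{3/4}$ by the right side. After their logarithmic potential is subtracted, what remains is harmonic in $B_{3/4}$, and its $L^1$ norm obeys the same bound. The general case follows by scaling.

Apply this to $f=f_i$ in each variable, using coverings by discs with bounded overlap. The mean of the plurisubharmonic function $\log|f|$ over $Q_2$ is at least its mean over $Q(1,1)$, which is finite. Therefore
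\[
\int_{Q_1}\frac{|f_x|+|f_s|}{|f|}\le\frac C\eta\int_{Q_2}\big|\log|f|\big|
\le\frac{Cr^2}{\eta}\Big(1+\log^+\max_{Q_2}|f|\Big).
\]
Cauchy's estimates give $\max_{Q_2}|f|\le C(rM_*/\eta)^C$. Thus $\int_{Q_1}\Lambda\le C(r/\eta)^C\log M_*$.

Now let $(\phi,\theta)$ be $(H_x,\frac12)$ or $(A_i,m)$. Since $|\phi|^{1/n}$ is plurisubharmonic,
\[
\max_{Q_0}|\phi|^{1/n}\le C\eta^{-4}\int_{Q_1}|\phi|^{1/n}\le C(r/\eta)^CM_*^{\theta/n}\log M_*.
\]
Also $\max_{Q_0}|H|\le\max_{|s|\le2}|H(0,s)|+r\max_{Q_0}|H_x|$. Absorbing the logarithms into $M_*^{1/4}$, we get
\[
M(r,\rho)\le C(r/\eta)^CM(r+3\eta,\rho+3\eta)^{3/4}.
\]
Start from $\rho=1$ and iterate with $3\eta=2^{-j}$, $j=1,2,\dots$. Every value of $M$ that occurs is at most $M(r+1,2)<\infty$. Hence
\[
M(r,1)\le\prod_{j\ge1}\big(C(2^jr)^C\big)^{(3/4)^{j-1}}\le C'r^{C'}.
\]
By Liouville's theorem, some $x$-derivative of $H$ and of each $A_i$ vanishes for $|s|<1$, and hence for all $s\in D$.
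\end{proof}

The second tool will describe a solution near a point where several poles meet.

\begin{theorem}\label{th:hom}
Let $c_1,\dots,c_N$ be distinct and nonzero, with $N\ge1$, and let $W$ be a Laurent polynomial in $x,s$ that is homogeneous of degree $-2$. If
\[
V=W-\sum_{j=1}^N\frac{c_j}{(x-c_js)^2}\qquad\text{satisfies}\qquad (V_{xs}-6V^2)_{xs}=0,
\]
then $N=1$ and $W=0$.
\end{theorem}

\begin{proof}
By homogeneity, $V_{xs}-6V^2=K_1x^{-4}+K_2s^{-4}$ with constants $K_1,K_2$. Write $V=h(\zeta)/(xs)$, where $\zeta=x/s$. Then
\begin{equation}\label{hode}
h-\Big(\zeta\frac{d}{d\zeta}\Big)^2h-6h^2=K_1\zeta^{-2}+K_2\zeta^2.
\end{equation}
Here $h=\ell+\sum h_j$, where $\ell$ is a Laurent polynomial and $h_j=-c_j\zeta/(\zeta-c_j)^2$. Each $h_j$ solves \eqref{hode} with zero right side.

Suppose first that $K_1=K_2=0$. Then $h$ has no pole at $0$, since $h^2$ would dominate. Write $h=q+\kappa\zeta^n+\cdots$ with $\kappa\ne0$ and $n\ge1$. We find $q=6q^2$ and $1-n^2=12q$, so $q=0$ and $n=1$. Since $1-j^2\neq0$ for $j\ge2$, the remaining Taylor coefficients are determined by $\kappa$. Thus $h=-c\zeta/(\zeta-c)^2$ with $c=-1/\kappa$, which is the assertion.

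Suppose now that $(K_1,K_2)\ne(0,0)$. Put $\zeta=c_je^\sigma$ and $g=h-h_j$, which is holomorphic at $\sigma=0$. Since $-12h_j=3\sinh^{-2}(\sigma/2)=12\sigma^{-2}-1+O(\sigma^2)$, we have
\[
-g_{\sigma\sigma}+\big(12\sigma^{-2}+O(\sigma^2)\big)g-6g^2=K_1c_j^{-2}e^{-2\sigma}+K_2c_j^2e^{2\sigma}.
\]
It follows that $g=O(\sigma^2)$, and then that the coefficient of $\sigma^2$ on the left is zero. So $K_1c_j^{-2}+K_2c_j^2=0$ for all $j$. In particular $K_1K_2\ne0$, and the numbers $\omega_j=c_j/c_1$ are distinct fourth roots of unity.

By \eqref{hode}, $h$ now has simple poles at $0$ and $\infty$, so $\ell=p\zeta+q+r/\zeta$ with $pr\ne0$. At $\infty$, the coefficients of $\zeta$ and $1$ in \eqref{hode} give $q=0$ and $r=\sum c_j$. At $0$, the constant term gives $p=\sum 1/c_j$. The vanishing of $h-h_1$ at $c_1$ therefore reads
\[
0=2+\sum_{j\ge2}\Big(\omega_j+\frac1{\omega_j}-\frac{\omega_j}{(1-\omega_j)^2}\Big).
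\]
The summand equals $-7/4$ for $\omega_j=-1$ and $1/2$ for $\omega_j=\pm i$. The right side is thus at least $1/4$, a contradiction.
\end{proof}

\section{Method of Solution}

Each equation will be brought, by an affine change of the unknown, to one of the forms
\begin{align}
v_{xxs}&=6(v^2)_x+av_s, & a&\ne0,\label{B}\\
v_{xxss}&=6(v^2)_{xs}+av_{ss}+bv_{xx}, & ab&\ne0.\label{S}
\end{align}
Both are invariant under translations. With
\[
F=v_{xs}-6v^2,\qquad J=F_x-av_s,
\]
they read $J=0$ and $J_s=bv_{xx}$ respectively.

A \emph{polar curve} of a meromorphic solution $v$ is an irreducible component of its set of poles. It is \emph{vertical} if it is a line $x=x_0$, \emph{horizontal} if it is a line $s=s_0$, and \emph{oblique} otherwise. The polar curves form a locally finite family, and a meromorphic function without polar curves is holomorphic.

The method has four stages. We find the possible oblique polar curves. We show that they meet no other polar curve. We then build holomorphic expressions in $v$ and use Theorem \ref{th:growth} to show that $v$ is a travelling wave or is rational in one variable. Finally we list the solutions of the latter kind. The first stage is common to both equations.

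Near a generic point, an oblique polar curve is a graph $x=X(s)$ with $X'\ne0$. Put
\[
z=x-X(s),\qquad c=X',\qquad\lambda=c'/c,\qquad v=\sum_{j\ge-p}v_j(s)z^j,\quad v_{-p}\not\equiv0.
\]

\begin{lemma}\label{lem:obl}
For equation \eqref{B}, $\lambda$ is constant and
\begin{align}
v&=-\frac c{z^2}-\frac{\lambda}{5z}+\Big(\frac{ac}{12}+\frac{\lambda^2}{50c}\Big)+\Big(\frac{a\lambda}{12}-\frac{\lambda^3}{250c^2}\Big)z+O(z^2),\label{vB}\\
F&=\frac{ac^2}{z^2}+\frac{6a\lambda c}{5z}+O(1).\label{FB}
\end{align}
The curve is the whole graph of $X=x_0+cs$ with $c\neq0$, or of $X=x_0+de^{\lambda s}$ with $d\lambda\ne0$. For equation \eqref{S}, the curve is a line and
\begin{equation}\label{vS}
v=-\frac c{z^2}+\frac{ac^2+b}{12c}+O(z^2).
\end{equation}
\end{lemma}

\begin{proof}
Along an oblique curve, each of $\partial_x$ and $\partial_s$ raises the order of a pole by exactly one. In both equations, $F$ therefore has a pole of order at most $p$. The poles of $v_{xs}$ and $v^2$, of orders $p+2$ and $2p$, must cancel, so $p=2$. Writing $F_j$ and $J_j$ for the coefficients of $z^j$, we have
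\[
0=F_{-4}=-6cv_{-2}-6v_{-2}^2,\qquad 0=F_{-3}=-2v_{-2}'-2cv_{-1}-12v_{-2}v_{-1}.
\]
Thus $v_{-2}=-c$ and $v_{-1}=-\lambda/5$. Next,
\begin{gather*}
F_{-2}=\tfrac15\lambda'+12cv_0-\tfrac6{25}\lambda^2,\qquad F_{-1}=12cv_1+\tfrac{12}5\lambda v_0,\\
J_{-3}=2ac^2-2F_{-2},\qquad J_{-2}=\tfrac65a\lambda c-F_{-1},\qquad J_{-1}=\tfrac15a\lambda'.
\end{gather*}
For \eqref{B} the last three quantities vanish. This gives $\lambda'=0$, \eqref{FB} and \eqref{vB}.

For \eqref{S}, the coefficients of $z^{-4},\dots,z^{-1}$ in $J_s=bv_{xx}$ give
\[
J_{-3}=-2b,\qquad J_{-2}=-\frac{b\lambda}{5c},\qquad J_{-2}'+cJ_{-1}=0,\qquad J_{-1}'=0.
\]
Hence $ac^2\lambda'=b(\lambda'-\lambda^2)$ and $\lambda''=0$. If $\lambda'\ne0$, then $c^2$ is a nonzero polynomial, which is incompatible with $(c^2)'=2\lambda c^2$. So $\lambda'=0$, and then $\lambda=0$. Now $F_{-2}=ac^2+b$ and $F_{-1}=0$, which gives \eqref{vS}.

In all cases $X$ extends to an entire function. Its graph is an irreducible curve that shares an open piece with the polar curve, so the two coincide.
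\end{proof}

Throughout, $\wp(\xi)=\wp(\xi;g_2,g_3)$ is the Weierstrass function with arbitrary invariants. This includes the degenerate cases $\xi^{-2}$ and $\frac{k^2}{12}+\frac{k^2}4\sinh^{-2}\frac{k\xi}2$. The nonconstant solutions of $Y''=6Y^2-g_2/2$ are exactly the translates of these functions.

\section{Solution of the conformable fractional BBM equation}

Consider
\begin{equation}\label{bbm}
u_t^\alpha+\epsilon u_x+\beta uu_x+\mu u_{xxt}^\alpha=0,\qquad\beta\mu\ne0.
\end{equation}

\begin{theorem}\label{th:bbm}
Let $s=t^\alpha/\alpha$. The meromorphic solutions of \eqref{bbm} are exactly the constants and
\begin{align}
u_1&=\frac{c-\epsilon}\beta+\frac{12\mu c}\beta\,\wp(x-cs-x_0;g_2,g_3),\qquad c\ne0,\\
u_2&=\frac1\beta\Big(\frac{x-x_0}{s-s_0}-\epsilon\Big).
\end{align}
\end{theorem}

The substitution $\epsilon+\beta u=-12\mu v$ turns \eqref{bbm} into \eqref{B} with $a=-1/\mu$. In the next three lemmas, $v$ is a meromorphic solution of \eqref{B}.

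\begin{lemma}\label{lem:char}
There is no vertical polar line. If there is a horizontal polar line, then there is no oblique polar curve.
\end{lemma}

\begin{proof}
Suppose that $v=f(s)x^{-p}+\cdots$ along $x=0$, with $f\not\equiv0$. Comparing orders gives $2p+1\le p+2$, so $p=1$. The coefficients of $x^{-3}$ and $x^{-1}$ in \eqref{B} give $f'=-6f^2$ and $af'=0$, a contradiction.

Suppose that $v=\sum_{j\ge-p}f_j(x)s^j$ along $s=0$, with $p\geq1$ and $f_{-p}\not\equiv0$. The $f_j$ are meromorphic on $\CC$, and
\begin{equation}\label{rec}
n(f_n''-af_n)=6\sum_{i+j=n-1}(f_if_j)'\qquad(n\in\mathbb Z).
\end{equation}
In particular, all residues of $f_n$ vanish when $n\ne0$. We claim that every $f_j$ is entire.

If $p\ge2$, the case $n=1-2p$ shows that $f_{-p}$ is constant. For $j>-p$, the case $n=j-p+1$ expresses $12f_{-p}f_j'$ as a differential polynomial in the $f_i$ with $i<j$. The claim follows by induction.

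If $p=1$, put $f=f_{-1}$, so that $f''+12ff'=af$. A pole of $f$ would have to be simple, and the residues vanish, so $f$ is entire. Its zeros are simple, by uniqueness for this differential equation. The case $n=0$ shows that $ff_0$ is constant, so $f_0$ has at most simple poles. The case $n=1$ is
\[
f_1''-af_1-12(ff_1)'=6(f_0^2)'.
\]
A pole of $f_0$ would force a simple pole of $f_1$, whose residues vanish. So $f_0$ is entire. Inductively, $nf_n''-naf_n-12(ff_n)'$ is entire for $n\ge1$, and therefore so is $f_n$. This proves the claim.

Near any point $(x_0,0)$, write $s^pv=g_1/g_0$, where $g_0,g_1$ are holomorphic and $g_0(x,0)\not\equiv0$. By the claim, $g_0$ divides $g_1$ in the ring of formal power series. By uniqueness in the formal Weierstrass division theorem, the convergent division of $g_1$ by $g_0$ has zero remainder. So $s^pv$ is holomorphic near the line $s=0$, and no other polar curve meets this line. But every oblique polar curve meets it, by Lemma \ref{lem:obl}.
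\end{proof}

\begin{lemma}\label{lem:disj}
If there are oblique polar curves $x=X_j(s)$, then they are pairwise disjoint and form a family of one of the following types, where $c$ and $\lambda$ are nonzero and independent of $j$:
\[
\text{\rm(a)}\ X_j=x_j+cs,\qquad\text{\rm(b)}\ X_j=x_0+d_je^{\lambda s},\qquad\text{\rm(c)}\ X_j=x_j+de^{\lambda s}.
\]
\end{lemma}

\begin{proof}
Suppose that exactly $N\ge1$ of the curves pass through a point, which we move to the origin. By Lemmas \ref{lem:obl} and \ref{lem:char}, near the origin
\[
v=-\sum_{j=1}^N\Big(\frac{c_j(s)}{(x-X_j)^2}+\frac{\lambda_j}{5(x-X_j)}\Big)+\text{a holomorphic function}.
\]

We first exclude tangencies. Suppose that exactly $n\ge1$ of these curves have $c_j(0)=c$. For them, $X_j=cs+\frac12c\lambda_js^2+O(s^3)$. Put $x=cs+s^2\zeta$. Away from the points $\zeta=c\lambda_j/2$, the function $s^4v$ is holomorphic in $(\zeta,s)$ at $s=0$. Its value there is
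\[
U(\zeta)=-c\sum_{c_j(0)=c}(\zeta-c\lambda_j/2)^{-2}.
\]
The coefficient of $s^{-10}$ in \eqref{B} gives $-cU'''=12UU'$. As $\zeta\to\infty$, this gives $-24c^2n=-24c^2n^2$, so $n=1$.

The numbers $c_j(0)$ are therefore distinct. The function
\[
V=\lim_{\eta\to0}\eta^2v(\eta x,\eta s)=-\sum_j\frac{c_j(0)}{(x-c_j(0)s)^2}
\]
satisfies $(V_{xs}-6V^2)_x=0$. By Theorem \ref{th:hom}, $N=1$.

So for $j\ne k$ the function $X_j-X_k$ has no zeros. It has order at most one, and so equals $Ce^{\nu s}$ by Hadamard's theorem. The functions $1$, $s$ and $e^{\lambda s}$ $(\lambda\ne0)$ are linearly independent. Hence either (a) holds, or $X_j=x_j+d_je^{\lambda s}$ with a common $\lambda$ and any two of the points $(x_j,d_j)$ share a coordinate. In the latter case all these points share the same coordinate, which is (b) or (c).
\end{proof}

\begin{lemma}\label{lem:rat}
Either $v$ is a function of $x-cs$ for some $c\ne0$, or $v$ is rational in $x$.
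\end{lemma}

\begin{proof}
Assume that the first alternative fails, and choose $D$ so that $\CC\times D$ contains no horizontal polar line. We construct functions
\[
H=F+L_1v,\qquad B=L_2v+B_0,
\]
where $B_0\in\cP$ and $L_1,L_2$ are linear differential operators with coefficients in $\cP$. They will be holomorphic on $\CC\times D$, and $B$ will vanish on every oblique polar curve without vanishing identically.

If there is no oblique polar curve, take $H=F$ and $B=1$.

In case (a), put $\gamma=c$ and $\lambda=0$. In case (b), put $\gamma=\lambda(x-x_0)$. In both cases set
\[
w=v_s+(\gamma v)_x,\qquad H=F+a\gamma v,\qquad B=w-\tfrac16a\lambda\gamma.
\]
Along each polar curve $\gamma=c+\lambda z$, where $c$ is the speed of that curve. So \eqref{vB} gives
\[
w=\sum_j\big(v_j'+(j+1)\lambda v_j\big)z^j=\tfrac16a\lambda c+O(z).
\]
Thus $B$ is entire and vanishes on the curves. Since $H_x=aw$, the function $H$ is also entire. In case (a), $B=v_s+cv_x\not\equiv0$ by assumption. In case (b), differentiating $H$ gives
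\[
(\partial_s+\gamma\partial_x+2\lambda)H=w_{xs}+a\gamma w-12vB.
\]
If $B\equiv0$, then $w=a\lambda\gamma/6$ and $H=a^2\gamma^2/12+g(s)$. The identity becomes $a^2\lambda\gamma^2/3+g'+2\lambda g=a^2\lambda\gamma^2/6$, which is impossible because $\gamma$ depends on $x$.

In case (c), all the curves have the same speed $c(s)=\lambda de^{\lambda s}$. The operator $\cD=\partial_s+c(s)\partial_x$ acts on \eqref{vB} by differentiating the coefficients. Set
\[
H=F+acv-\frac{5ac}\lambda(\cD-\lambda)v,\qquad B=\cD(\cD-\lambda)v-\frac{\lambda^4}{25c}.
\]
By \eqref{vB} and \eqref{FB}, along each curve
\[
F+acv=\frac{a\lambda c}z+O(1),\qquad(\cD-\lambda)v=\frac{\lambda^2}{5z}+O(1),\qquad B=-\frac{3\lambda^5}{125c^2}\,z+O(z^2).
\]
So $H$ and $B$ have the required properties.

In every case, take the holomorphic functions $A_1=B$ and $A_2=vB^2$ in Theorem \ref{th:growth}. Then $v\in\cK$. From $6v^2=v_{xs}+L_1v-H$ and \eqref{lin} we get $v^2\prec|v|+|H|$, and so $v\prec(1+|H|)^{1/2}$. Consequently
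\[
H_x=av_s+(L_1v)_x\prec(1+|H|)^{1/2},\qquad A_1,A_2\prec(1+|H|)^{3/2}.
\]
Theorem \ref{th:growth} shows that $v$ is rational in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bbm}]
For $c\ne0$, the function $v=\frac{ac}{12}-cY(x-cs)$ solves \eqref{B} if and only if $Y''-6Y^2$ is constant. This gives the constants and $u_1$. Direct substitution shows that $u_2$ is a solution.

By Lemma \ref{lem:rat}, it remains to treat $v$ rational in $x$. There are then finitely many oblique polar curves. So $v$ is the sum of its principal parts along them and of a polynomial in $x$ whose coefficients are meromorphic in $s\in\CC$. Expand $v=\sum_{j\le m}h_j(s)x^j$ at $x=\infty$. A degree $m\ge2$ is impossible, since $(v^2)_x$ would have degree $2m-1>m$. The coefficients of $x$ and $1$ in \eqref{B} give
\[
ah_1'+12h_1^2=0,\qquad ah_0'+12h_0h_1=0.
\]
So the polynomial part is either constant or equal to $a(x-x_0)/(12(s-s_0))$. If there is no oblique polar curve, we obtain a constant or $u_2$.

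If there are oblique polar curves, the polynomial part is constant by Lemma \ref{lem:char}. In case (a), $v$ is then a function of $x-cs$. In cases (b) and (c), write $X_j=x_j+d_je^{\lambda s}$. For $n\geq1$, equation \eqref{B} expresses $ah_{-n}'$ as a differential polynomial in $h_0,\dots,h_{1-n}$. So every $h_{-n}$ is a polynomial in $s$. On the other hand,
\[
h_{-n-1}=-\sum_j\Big(nX_j'X_j^{n-1}+\frac\lambda5X_j^n\Big)
\]
is a polynomial in $e^{\lambda s}$, in which $e^{n\lambda s}$ has the coefficient $-\lambda(n+\frac15)\sum_jd_j^n$. Hence $\sum_jd_j^n=0$ for all $n\ge1$. This is impossible for a nonempty finite family of nonzero numbers.
\end{proof}

With $Q=1/(1+de^{k\xi})$, the function $k^2(Q^2-Q+\frac1{12})$ is a translate of a degenerate $\wp$. So the solutions of \eqref{bbm} found in \cite{korkmaz} belong to the case $g_2=k^4/12$, $g_3=-k^6/216$ of $u_1$.

Call a solution \emph{localized} if, for all $t$ in some open interval, it is real, has no pole at real $x$, and tends to one and the same constant $u_\infty$ as $|x|\to\infty$.

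\begin{corollary}\label{cor:bbm}
For real parameters, every nonconstant localized meromorphic solution of \eqref{bbm} is a single solitary wave
\[
u=u_\infty-\frac{3\mu ck^2}{\beta}\operatorname{sech}^2\frac{k(x-cs-x_0)}2,\qquad \epsilon+\beta u_\infty=c(1+\mu k^2).
\]
\end{corollary}

\begin{proof}
Since $u_2$ is unbounded, $u$ has the form $u_1$. The speed $c=-u_s/u_x$ is real, and so is the profile $Y=\wp(\,\cdot-x_0)$. This profile has a limit $Y_\infty$, and $Y''-6Y^2$ is constant, so $Y'$ and $Y''$ tend to zero. Hence $Z=Y-Y_\infty$ satisfies $Z'^2=Z^2(4Z+12Y_\infty)$. A nonzero real solution on $\RR$ that tends to zero exists only when $12Y_\infty=k^2>0$. It is a translate of $-\frac{k^2}4\operatorname{sech}^2\frac{k\xi}2$.
\end{proof}

\section{Solution of the conformable fractional symmetric BBM equation}

Consider
\begin{equation}\label{sbbm}
u_{tt}^{2\alpha}+\beta u_{xx}+\delta uu_{xt}^\alpha+\delta u_xu_t^\alpha+\mu u_{xxtt}^{2\alpha}=0,\qquad\beta\delta\mu\ne0.
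\end{equation}
The condition $\beta\neq0$ is needed, since for $\beta=0$ every function of $x$ is a solution. Let $E\not\equiv0$ denote any solution of $E''=k^2E$, for any $k\in\CC$, and let $\tilde E$ be a primitive of $E$.

\begin{theorem}\label{th:sbbm}
Let $s=t^\alpha/\alpha$. The meromorphic solutions of \eqref{sbbm} are exactly the functions given by
\begin{align}
\delta u_3&=\frac{c^2+\beta}c+12\mu c\,Y(x-cs),\qquad Y''(\xi)=6Y^2+k_1\xi+k_0,\quad c\ne0,\\
\delta u_4&=\beta s\,\frac{E'(x)}{E(x)}+\frac{k_1\tilde E(x)+k_0}{E(x)},\\
\delta u_5&=x\,\frac{E'(s)}{E(s)}+\frac{k_1\tilde E(s)+k_0}{E(s)},\\
\delta u_6&=\beta(s-s_0)\frac{E'(x)}{E(x)}+\frac{x-x_0}{s-s_0},\\
\delta u_7&=(x-x_0)\frac{E'(s)}{E(s)}+\beta\,\frac{s-s_0}{x-x_0},
\end{align}
where $k_0,k_1,x_0,s_0$ are arbitrary constants.
\end{theorem}

For $k_1=0$, the profile $Y$ is a constant or a translate of $\wp$. For $k_1\ne0$, it is a rescaled first Painlev\'e transcendent, and all of these are meromorphic on $\CC$ \cite{gls}.

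The substitution $\delta u=-12\mu v$ turns \eqref{sbbm} into \eqref{S} with $a=-1/\mu$ and $b=-\beta/\mu$. The exchange $(x,a)\leftrightarrow(s,b)$ preserves \eqref{S}. It interchanges the families $u_4$ and $u_5$, and the families $u_6$ and $u_7$. We also write \eqref{S} as
\begin{equation}\label{G}
G_x=av_{ss},\qquad G=v_{xss}-12vv_s-bv_x.
\end{equation}

The following ordinary differential equations, in which $\nu$ is $a$ or $b$, occur repeatedly:
\begin{equation}\label{ric}
\nu\phi''+12(\phi^2)'=0,\qquad\nu\psi''+12(\phi\psi)'=0.
\end{equation}
One integration gives a Riccati equation and a linear equation. Their general solution is $\phi=\frac\nu{12}E'/E$ and $\psi=(k_1\tilde E+k_0)/E$. In particular, a rational $\phi$ is either constant or of the form $\nu/(12(\xi-\xi_0))$.

In the next three lemmas, $v$ is a meromorphic solution of \eqref{S}.

\begin{lemma}\label{lem:vert}
Let $v=\sum_{j\ge-p}f_j(s)(x-x_0)^j$ along a vertical polar line of order $p$. Then $f_j$ is constant for $j\le-2$, and $f_{-1}''=0$. Neither $v_{ss}$ nor $G$ has a pole along the line. If $p=1$, then
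\[
f_{-1}=\frac b{12}(s-s_0),\qquad f_0=\frac\kappa{s-s_0}
\]
for some constants $s_0$ and $\kappa$.
\end{lemma}

\begin{proof}
If $v_s$ had a pole of order $q\ge2$, then $p\geq q$, and the term $vv_s$ would give $G$ a pole of order $p+q$. This contradicts $G_x=av_{ss}$. So $f_j'=0$ for $j\le-2$. Taking residues in $G_x=av_{ss}$ gives $f_{-1}''=0$. Thus $v_{ss}$ has no pole along the line, and neither has $G$. For $p=1$, the coefficients of $(x-x_0)^{-2}$ and $(x-x_0)^{-1}$ in $G$ are $f_{-1}(b-12f_{-1}')$ and $-12(f_{-1}f_0)'$. Both must vanish.
\end{proof}

\begin{lemma}\label{lem:par}
If there is an oblique polar line, then every polar curve is a line parallel to it.
\end{lemma}

\begin{proof}
All polar curves are lines, by Lemma \ref{lem:obl}. It suffices to show that an oblique one meets no other. Move an arbitrary point of it to the origin, and let $x=c_js$, $1\le j\le N$, be the oblique polar lines through the origin. By \eqref{vS}, near the origin
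\[
v=S+\sum_{j\ge m}W_j,\qquad S=-\sum_{j=1}^N\frac{c_j}{(x-c_js)^2},
\]
where $W_j$ is a homogeneous Laurent polynomial of degree $j$. Indeed, $v-S$ becomes holomorphic after multiplication by a power of $xs$.

Suppose that $W_m\ne0$ and $m<-2$. The terms of degree $2m-2$ in \eqref{S} give $(W_m^2)_{xs}=0$. So $W_m^2=K_1x^{2m}+K_2s^{2m}$, which has no multiple zero along an oblique line. The terms of degree $m-4$ show that $(SW_m)_{xs}$ is a Laurent polynomial. Then $SW_m$ has no pole along $x=c_1s$, so $W_m$ vanishes there and $W_m^2$ has a multiple zero. This is a contradiction.

Hence $W_j=0$ for $j<-2$. The terms of degree $-6$ show that Theorem \ref{th:hom} applies to $S+W_{-2}$. So $N=1$, and $v-S$ contains only monomials of degree at least $-1$.

Suppose that $x=0$ is polar of order $p$, and apply Lemma \ref{lem:vert}. If $p\ge2$, then $v-S$ contains the monomial $x^{-p}$, which we have just excluded. If $p=1$, then $f_0=-1/(c_1s^2)+O(1/s)$, whereas $f_0$ has at most a simple pole. So $x=0$ is not polar. By symmetry, neither is $s=0$.
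\end{proof}

\begin{lemma}\label{lem:inf}
Let $v$ be rational in $x$, with polynomial part $P$. Then either $P_s=0$, or $P=h(s)x+g(s)$ and $(\phi,\psi)=(h,g)$ solves \eqref{ric} with $\nu=a$.
\end{lemma}

\begin{proof}
Suppose that $P$ has degree $m\ge2$ and that $P_s\neq0$ has degree $q\ge0$. At $x=\infty$, $G$ has degree $m+q$, so $G_x$ has degree greater than $q$. But $v_{ss}$ has degree at most $q$, contrary to \eqref{G}. If $P=hx+g$, the coefficients of $x$ and $1$ in \eqref{S} give \eqref{ric}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sbbm}]
\emph{Step 1: the listed functions are solutions.} For $c\ne0$, the function $v=\frac{ac^2+b}{12c}-cY(x-cs)$ solves \eqref{S} if and only if $(Y''-6Y^2)''=0$. The function $v=\phi(x)s+\psi(x)$ solves \eqref{S} if and only if \eqref{ric} holds with $\nu=b$. So $u_3$ gives all travelling waves of nonzero speed, $u_4$ gives all solutions affine in $s$, and $u_5$ gives all solutions affine in $x$. For $v=\phi(x)s+a(x-x_0)/(12s)$ we have $v_{xxss}=0$ and
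\[
6(v^2)_{xs}=12(\phi^2)'s-\frac{a^2(x-x_0)}{6s^3},\qquad av_{ss}+bv_{xx}=\frac{a^2(x-x_0)}{6s^3}+b\phi''s.
\]
Hence $u_6$ is a solution, and by symmetry so is $u_7$.

\medskip\noindent
\emph{Step 2: an estimate.} Let $v\not\equiv0$ be a meromorphic solution, let $c$ be a constant, and put $H=G+acv_s$. By \eqref{G},
\[
H_x=a(\partial_s+c\partial_x)v_s,\qquad 12v_s^2=v_s\,\frac{v_{xss}-bv_x+acv_s}{v}-H\,\frac{v_s}v.
\]
Suppose that $H$ is holomorphic on $\CC\times D$ and that $v\in\cK$, for some choice of the $A_i$. Then \eqref{lin} gives $v_s^2\prec|v_s|+|H|$. Therefore
\begin{equation}\label{est}
v_s\prec(1+|H|)^{1/2},\qquad H_x\prec(1+|H|)^{1/2}.
\end{equation}

\medskip\noindent
\emph{Step 3: solutions with an oblique polar line.} By Lemma \ref{lem:par}, all polar curves are lines with the same speed $c\neq0$. By \eqref{vS}, $w=v_s+cv_x$ is entire and vanishes to at least second order on these lines. We claim that $w\equiv0$, which gives $u_3$.

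Suppose not. Then $w_s\not\equiv0$, because a function of $x$ alone that vanishes on an oblique line is zero. Since $H_x=aw_s$, the function $H$ is entire. So is $A_1=w_s^3v_s$, because $w_s$ vanishes on the polar lines. The field $\cK$ generated by $H$ and $A_1$ contains $v_s$ and $G$. We have
\begin{equation}\label{Gs}
G_s=v_{xsss}-12v_s^2-12vv_{ss}-bv_{xs},
\end{equation}
and $v_{ss}\not\equiv0$ since it has poles. Hence $v\in\cK$. Now \eqref{est} holds, and $A_1\prec(1+|H|)^2$. By Theorem \ref{th:growth}, $v$ is rational in $x$.

Thus $v=P-\sum_jc(x-cs-x_j)^{-2}$ with a finite sum, and $w=P_s+cP_x$. Since $w_s\not\equiv0$, we have $P_s\ne0$. By Lemma \ref{lem:inf}, $w$ has degree at most one in $x$. It has a double zero for every $s$, so $w\equiv0$, a contradiction.

\medskip\noindent
\emph{Step 4: every other solution is rational in $x$ or in $s$.} Suppose that there is no oblique polar line. Choose $D$ so that $\CC\times D$ contains no horizontal polar line. Take $c=0$, $H=G$ and no $A_i$. By Lemma \ref{lem:vert}, $H$ is holomorphic on $\CC\times D$. Put $y=v_{ss}=H_x/a\in\cK$. Differentiating \eqref{Gs} once and twice in $s$ gives
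\[
3yv_s+y_sv\in\cK,\qquad 4y_sv_s+y_{ss}v\in\cK.
\]
If $3yy_{ss}-4y_s^2\not\equiv0$, then $v\in\cK$. By \eqref{est} and Theorem \ref{th:growth}, $v$ is rational in $x$. Otherwise, either $y_s\equiv0$ or $(y/y_s)_s=-\frac13$. So $y=\gamma(x)$ or $y=\gamma(x)(s-\sigma(x))^{-3}$, with $\gamma$ and $\sigma$ meromorphic. Integrating twice shows that $v$ is rational in $s$.

\medskip\noindent
\emph{Step 5: the rational solutions.} By symmetry, we may assume that $v$ is rational in $x$ and has no oblique polar line. Write $v=P+R$, where $R$ is the sum of the principal parts along the finitely many vertical polar lines $x=x_i$. By Lemma \ref{lem:vert}, $R_{ss}=0$, and $R_s$ has at most simple poles.

If $P_{ss}=0$, then $v$ is affine in $s$ and we obtain $u_4$. So assume $P_{ss}\ne0$. Then $P=hx+g$ as in Lemma \ref{lem:inf}. If $R=0$, we obtain $u_5$. So assume also $R\ne0$.

We first show that the poles of $R$ are simple. Since $G_{ss}$ has no vertical pole and $(R^2)_{sss}=0$, the function
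\[
(PR)_{sss}=P_{sss}R+3P_{ss}R_s
\]
has no vertical pole. Suppose that $x_i$ is a pole of order $p\ge2$. The leading coefficient of $R$ there is a nonzero constant. The coefficient of $(x-x_i)^{-p}$ gives $P_{sss}(x_i,s)=0$, so $P_{ss}(x_i,s)$ is constant. The coefficient of $(x-x_i)^{1-p}$ then shows that $h'''$ is constant. Thus $h$ and $g$ are polynomials. By \eqref{ric}, $h$ is constant, and $ag''+12hg'=0$ forces $g''=0$. This contradicts $P_{ss}\neq0$.

By Lemma \ref{lem:vert} we now have
\[
R=\frac b{12}\sum_i\frac{s-s_i}{x-x_i},\qquad P(x_i,s)+\frac b{12}\sum_{j\ne i}\frac{s-s_j}{x_i-x_j}=\frac{\kappa_i}{s-s_i}.
\]
Suppose that there are at least two poles $x_i$. These relations show that $h$ and $g$ are rational and $O(s)$ at infinity. So $v$ is rational, and $v=\phi(x)s+O(1)$ as $s\to\infty$, where $\phi$ is rational and has a pole at each $x_i$. The coefficient of $s$ in the expansion of \eqref{S} at $s=\infty$ gives $b\phi''+12(\phi^2)'=0$. But a rational solution of this equation has at most one pole.

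So there is exactly one pole, and after a translation
\[
v=\frac{bs}{12x}+\frac\kappa s+h(s)x.
\]
If $\kappa=0$, this is $u_7$. If $\kappa\ne0$, the second equation in \eqref{ric}, with $g=\kappa/s$, gives $h=a/(12s)+Cs$. The first equation then forces $C=0$. Thus
\[
v=\frac{bs}{12x}+\frac{a(x+12\kappa/a)}{12s},
\]
which is $u_6$ with $E(x)=x$. Each family is invariant under translations, so the proof is complete.
\end{proof}

The solution of \eqref{sbbm} in \cite{korkmaz} is $u_3$ with a degenerate $\wp$ as its profile. Unlike the BBM equation, the symmetric equation has real meromorphic solutions that are smooth and bounded in $x$ but are not travelling waves. For example, $E=\cosh kx$ and $k_1=0$ in $u_4$ give the growing front
\[
\delta u=\beta k\,\frac{t^\alpha}{\alpha}\tanh kx+k_0\operatorname{sech}kx.
\]

\begin{corollary}\label{cor:sbbm}
For real parameters, every nonconstant localized meromorphic solution of \eqref{sbbm} is a single $\operatorname{sech}^2$ wave on a constant background.
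\end{corollary}

\begin{proof}
A localized $u_5$ is constant. If $u_6$ were localized, a linear combination of its values at two suitable times would show that $x-x_0$ is bounded. For $u_4$ we need $E'/E\to0$ at infinity, so $k=0$. For $u_7$ we need $E'=0$. In these two cases, either $u$ is affine in $x$ and hence constant, or $\delta u_s=\beta/(x-x_0)$ for some $x_0$. In the latter case $x_0$ is real because $u$ is real, and so $u$ has a real pole. This leaves $u_3$. A bounded profile requires $k_1=0$, and the proof of Corollary \ref{cor:bbm} applies.
\end{proof}

\section{Solution of the conformable fractional EW equation}

Finally, consider
\begin{equation}\label{ew}
u_t^\alpha+\epsilon uu_x-\delta u_{xxt}^\alpha=0,\qquad\epsilon\delta\ne0.
\end{equation}

\begin{theorem}\label{th:ew}
Let $s=t^\alpha/\alpha$. The meromorphic solutions of \eqref{ew} are exactly the constants and
\[
u_8=\frac c\epsilon-\frac{12\delta c}\epsilon\,\wp(x-cs-x_0;g_2,g_3)\quad(c\ne0),\qquad u_9=\frac{x-x_0}{\epsilon(s-s_0)}.
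\]
For real parameters, the nonconstant localized ones are single $\operatorname{sech}^2$ waves on a constant background.
\end{theorem}

\begin{proof}
Replace $(\epsilon,\beta,\mu)$ by $(0,\epsilon,-\delta)$ in Theorem \ref{th:bbm} and Corollary \ref{cor:bbm}.
\end{proof}

Meromorphy on $\CC^2$ cannot be replaced by local analyticity. Every local solution of $\delta f''+\epsilon ff'=f$ gives a solution $u=f(x)/s$ of \eqref{ew}. By Theorem \ref{th:ew}, the only members of this two-parameter family that extend meromorphically are $f=0$ and $f=(x-x_0)/\epsilon$.

\section{Conclusion}

For every $\alpha\in(0,1]$, we have found all solutions of the conformable BBM, symmetric BBM and EW equations that are meromorphic in $x$ and $t^\alpha/\alpha$. Any method whose output is meromorphic in these variables can only return members of these lists. This covers the Kudryashov, tanh, $(G'/G)$, Jacobi function, multiple exp-function and Hirota ansatzes with linear phases, whatever their degree and number of phases. The only nonconstant localized solutions in the lists are the single solitary waves.

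The results do not exclude multi-soliton solutions that have branch points or natural boundaries in the complex domain. The argument also uses meromorphy at all complex times to rule out intersections of polar curves. It does not classify the solutions that are meromorphic only on $\CC\times D$ for a disc $D$.

\end{document}
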